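\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}

\begin{document}
\baselineskip 16pt

\title[A short proof of dimension drop]{A short proof of dimension drop for intersections of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{self-similar sets, intersections, affine embeddings, Minkowski dimension}
\thanks{2020 \textit{Mathematics Subject Classification}: 28A80}

\begin{abstract}
Let $E\subset\R$ be a homogeneous self-similar set with ratio $\rho$, satisfying the open set condition and having dimension less than $1$. Jiang, Li, Li and Wu proved that $f(E)\cap E$ has smaller upper Minkowski dimension than $E$ whenever $f$ is a $C^1$-diffeomorphism and $\log|f'|/\log\rho$ takes only irrational values on $E\cap f^{-1}(E)$. We give a short, self-contained proof. It rests on an extremal argument about finite subsets of $E$, which shows that only countably many affine maps embed $E$ into itself. The commensurability theorem of Feng and Wang, on which the original proof depends, is obtained as a by-product.
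\end{abstract}

\maketitle

\section{Introduction}

A Cantor set and a smooth image of it are expected to have a small intersection, unless the map respects the scales at which the set repeats itself. Jiang, Li, Li and Wu~\cite{JLLW} recently confirmed this for homogeneous self-similar sets on the line. The purpose of this paper is to prove their theorem from first principles.

We begin with the setting. Let $m\geq2$ and $0<\rho<1$, and let $\Phi=\{\phi_i(x)=\rho x+a_i\}_{i=1}^m$ be a {\em homogeneous iterated function system} (IFS) on $\R$. Its {\em self-similar set} is the non-empty compact set $E$ with $E=\bigcup_i\phi_i(E)$. The {\em strong separation condition} (SSC) asks that this union be disjoint. The weaker {\em open set condition} (OSC) asks for a non-empty bounded open set $V$ whose images $\phi_i(V)$ are disjoint subsets of $V$. When the OSC holds, the Hausdorff dimension of $E$ is
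\begin{equation}\label{eqdim}
\dim_{\rm H}E=\frac{\log m}{\log(1/\rho)};
\end{equation}
see~\cite{Hutchinson}. We write $\overline{\dim}_{\rm M}$ for upper Minkowski dimension, with $\overline{\dim}_{\rm M}\emptyset=0$. A {\em self-embedding} of $E$ is a non-constant affine map $g:\R\to\R$ with $g(E)\subset E$.

The result to be proved is \cite[Theorem 1.1]{JLLW}.

\begin{thm}\label{thmmain}
Suppose that $\Phi$ satisfies the OSC and that $\dim_{\rm H}E<1$. If $f$ is a $C^1$-diffeomorphism of $\R$ such that $\log|f'(x)|/\log\rho$ is irrational at each point $x$ of $E\cap f^{-1}(E)$, then
\[
\overline{\dim}_{\rm M}(f(E)\cap E)<\dim_{\rm H}E.
\]
\end{thm}

The proof in~\cite{JLLW} has two parts. Following Feng, Huang and Rao~\cite{FHR}, it passes through two successive limits to turn an intersection of full dimension into a self-embedding, whose slope it relates to $f'$. It then quotes the Logarithmic Commensurability Theorem of Feng and Wang~\cite[Theorem 1.1]{FW} to rule out that slope. Here the first part is shortened, and the second is replaced by a direct argument. Formula~\eqref{eqdim} is the only result on self-similar sets that we assume. In particular, we recover the Feng--Wang theorem in the form used in~\cite{JLLW}.

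\begin{cor}\label{corFW}
For $E$ as in Theorem~\ref{thmmain}, every self-embedding $g$ of $E$ satisfies $\log|g'|/\log\rho\in\Q$.
\end{cor}

The paper~\cite{JLLW} also contains a quantitative bound for missing-digit sets. That result is independent of Theorem~\ref{thmmain}, and we do not treat it.

Let us describe the earlier work closest to our argument. The cylinder count and the use of compactness and Baire category in Section~\ref{S3} come from~\cite[Section 2]{FHR}, and the idea of following the slope through the limit comes from~\cite{JLLW}. That one incommensurable slope generates a whole interval of slopes was used under the SSC in~\cite[Section 3]{FHR} and by Algom~\cite{Algom}. The difficulty is to exclude such an interval. This is done in~\cite[Theorem 1.3]{FHR} by considering $E-E$, which requires $\dim_{\rm H}E<1/2$, and in~\cite{Algom} by Hochman's theorem on entropy growth~\cite{Hochman}. Another approach to commensurability under the SSC, through gap lengths, is due to Zhang~\cite{Zhang}.

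We exclude an interval of slopes by showing that there are only countably many self-embeddings. Under the SSC this countability was proved by Elekes, Keleti and M\'ath\'e~\cite{EKM}. Our proof uses a mechanism of Fraser, Henderson, Olson and Robinson~\cite[Theorem 3.1]{FHOR}, who built long approximate arithmetic progressions from pairs of nearly equal maps. We replace their inductive construction by a single step, applied to an almost extremal finite set. Extremal configurations also appear in~\cite{FW}, in the form of intervals of maximal density for Hausdorff measure.

In outline, the proof runs as follows. Since $\dim_{\rm H}E<1$, the diameter of a finite subset of $E$ is at most a constant times its largest gap. Two nearly equal self-embeddings would place two slightly shifted copies of an almost extremal subset in $E$, and their union would violate the optimal constant. So the self-embeddings are countable. On the other hand, their slopes, multiplied by all integer powers of $\rho$, form a closed subsemigroup $\Lambda$ of $\R\setminus\{0\}$. Being countable, $\Lambda$ contains no incommensurable number. Finally, if the dimension does not drop, then magnifying $f$ shows that $f'(x_0)\in\Lambda$ for some $x_0\in E\cap f^{-1}(E)$.

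Section~\ref{S2} establishes the countability. Theorem~\ref{thmmain} and Corollary~\ref{corFW} are deduced in Section~\ref{S3}.

\section{Countability of self-embeddings: Preliminary lemmas}\label{S2}

From now on $\Phi$ and $E$ are as in Theorem~\ref{thmmain}, so that $m\rho<1$ by~\eqref{eqdim}. After conjugating $\Phi$ and $f$ by an affine map, we may assume that $\min E=0$ and $\max E=1$. As the maps in $\Phi$ are increasing, each of $0$ and $1$ is fixed by one of them. In particular, $\rho E\subset E$.

Put $\Sigma=\{1,\ldots,m\}$. A word $I=i_1\ldots i_n\in\Sigma^n$, of length $|I|=n$, determines the map $\phi_I=\phi_{i_1}\circ\cdots\circ\phi_{i_n}$ and the {\em cylinder}
\[
E_I=\phi_I(E)=\rho^nE+\phi_I(0).
\]
A {\em magnification} is a set of the form $\rho^{-n}E+y$, where $n\geq0$ is an integer and $y\in\R$. For a finite set $A\subset\R$ with at least two points, $\gap A$ denotes the largest distance between consecutive points of $A$.

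The goal of this section is the following lemma.

\begin{lem}\label{lemcountable}
The set $E$ has only countably many self-embeddings.
\end{lem}

We prepare for it with two standard facts, whose proofs we include.

\begin{lem}\label{lemcover}
For each $R>0$ there is $M(R)\in\N$ such that every set of diameter at most $R$ that lies in a magnification can be covered by $M(R)$ translates of $E$.
\end{lem}

\begin{proof}
The set $V$ in the OSC contains an interval, of length $c>0$ say. The sets $\phi_I(V)=\rho^nV+\phi_I(0)$, $I\in\Sigma^n$, are disjoint, so the numbers $t_I=\rho^{-n}\phi_I(0)+y$ are at least $c$ apart. Now $\rho^{-n}E+y=\bigcup_I(E+t_I)$, and those $t_I$ for which $E+t_I$ meets a given set of diameter at most $R$ lie in an interval of length $R+1$. There are at most $1+(R+1)/c$ of them.
\end{proof}

\begin{lem}\label{lemL}
We have
\[
L:=\sup\left\{\frac{\diam A}{\gap A}: A\subset E,\ 2\leq\#A<\infty\right\}<\infty.
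\]
\end{lem}

\begin{proof}
Let $M=M(1)$, and fix $k\in\N$ with $M(m\rho)^k\leq\rho/2$. Given $A$, choose $n\geq0$ so that $B=\rho^{-n}A$ has diameter in $(\rho,1]$. By Lemma~\ref{lemcover}, $B$ is covered by $M$ translates of $E$, hence by $Mm^k$ intervals of length $\rho^k$. Once each of these is extended to the right by $\gap B$, they cover $[\min B,\max B]$. Thus
\[
\diam B\leq Mm^k(\rho^k+\gap B)\leq\tfrac12\diam B+Mm^k\gap B,
\]
and so $\diam A/\gap A=\diam B/\gap B\leq2Mm^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemcountable}]
Fix a finite set $A\subset E$ with $\diam A>(L-\rho/2)\gap A$. Let $g\neq h$ be self-embeddings, and put
\[
r=|g'|\gap A,\qquad \delta=\max_{[0,1]}|h-g|>0.
\]
We claim that $\delta>\rho r/4$. Since $r$ does not depend on $h$, this makes the self-embeddings a discrete, and hence countable, subset of the two-dimensional space of affine maps.

Suppose that $\delta\leq\rho r/4$, and let $n$ be the integer with
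\begin{equation}\label{eqscale}
\rho^{n+1}r<\delta\leq\rho^nr.
\end{equation}
Then $\rho^n<1/4$, so $n\geq1$. The affine function $h-g$ has absolute value $\delta$ at some $p\in\{0,1\}$, and its slope is at most $2\delta$ in absolute value. Take $\phi\in\Phi$ fixing $p$, and let $A'=\phi^n(A)\subset E$. All points of $A'$ are within $1/4$ of $p$, so
\begin{equation}\label{eqshift}
(h-g)(A')\subset[\delta/2,\delta]\qquad\text{or}\qquad(h-g)(A')\subset[-\delta,-\delta/2].
\end{equation}

Consider $B=g(A')\cup h(A')\subset E$. The set $g(A')$ has largest gap $\rho^nr$, and every point of $h(A')$ is within $\delta\leq\rho^nr$ of it. Hence $\gap B\leq\rho^nr$. By~\eqref{eqshift}, $h(A')$ extends at least $\delta/2$ beyond one end of $g(A')$. Together with~\eqref{eqscale}, this gives
\[
\diam B\geq\diam g(A')+\frac{\delta}{2}>\Big(L-\frac{\rho}{2}\Big)\rho^nr+\frac{\rho^{n+1}r}{2}=L\rho^nr\geq L\gap B,
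\]
which contradicts the definition of $L$.
\end{proof}

\section{Magnifications and dimension drop: proof of Theorem~\ref{thmmain}}\label{S3}

Define
\[
\Lambda=\{\lambda\in\R\setminus\{0\}: \lambda E\text{ is contained in some magnification}\}.
\]
We first show that approximate containment is enough for membership in $\Lambda$. This will be applied both to limits of elements of $\Lambda$ and to the derivative of $f$.

\begin{lem}\label{lemlimit}
Let $\lambda\neq0$. Suppose that there are magnifications $Y_j$ and numbers $\varepsilon_j\to0$ such that every point of $\lambda E$ is within $\varepsilon_j$ of $Y_j$. Then $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
Let $M=M(|\lambda|+2)$. By Lemma~\ref{lemcover}, the points of $Y_j$ within distance $1$ of $\lambda E$ are covered by translates $E+t_{j,1},\ldots,E+t_{j,M}$. We may take $|t_{j,i}|\leq|\lambda|+2$, since no other translate contains such a point. Along a subsequence, $t_{j,i}\to t_i$ for each $i$. As $E$ is compact, it follows that
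\[
\lambda E\subset\bigcup_{i=1}^M(E+t_i).
\]
So $E$ is the union of the finitely many closed sets $\{x\in E:\lambda x\in E+t_i\}$. One of them has non-empty interior in $E$, and therefore contains a cylinder $E_J$. That is, $\lambda\rho^{|J|}E+\lambda\phi_J(0)\subset E+t_i$. Dividing by $\rho^{|J|}$, we see that $\lambda\in\Lambda$.
\end{proof}

Combining this with Lemma~\ref{lemcountable} yields the arithmetic restriction.

\begin{lem}\label{lemrational}
If $\lambda\in\Lambda$, then $\log|\lambda|/\log\rho\in\Q$.
\end{lem}

\begin{proof}
The set $\Lambda$ has the following three properties.
\begin{enumerate}
\item[(i)] It is countable. Indeed, if $\alpha\neq0$ and $\alpha E\subset\rho^{-n}E+y$, then $\rho^n\alpha$ is the slope of a self-embedding, and Lemma~\ref{lemcountable} applies.
\item[(ii)] It contains $\rho$ and $\rho^{-1}$, and it is closed under multiplication. Indeed, $\alpha E\subset\rho^{-n}E+y$ and $\beta E\subset\rho^{-k}E+z$ imply $\alpha\beta E\subset\rho^{-n-k}E+\rho^{-k}y+\alpha z$.
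\item[(iii)] It is closed in $\R\setminus\{0\}$. This follows from Lemma~\ref{lemlimit}, because every point of $\alpha E$ is within $|\alpha-\beta|$ of $\beta E$.
\end{enumerate}
By (ii), $\Lambda$ contains $\lambda^{2j}\rho^k$ for all $j\in\N$ and $k\in\Z$. If $\log|\lambda|/\log\rho$ were irrational, these numbers would be dense in $(0,\infty)$. Then (iii) would give $(0,\infty)\subset\Lambda$, contrary to (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Suppose that $\overline{\dim}_{\rm M}(f(E)\cap E)\geq\dim_{\rm H}E$, and put $X=E\cap f^{-1}(E)$. Since $f(X)=f(E)\cap E$ and $f$ is Lipschitz on $[0,1]$, we have $\overline{\dim}_{\rm M}X\geq\dim_{\rm H}E$.

For each $k\in\N$ there is a word $W_k$ with $|W_k|\geq k$ such that
\begin{equation}\label{eqfull}
X\cap E_{W_kJ}\neq\emptyset\qquad\text{for all }J\in\Sigma^k.
\end{equation}
Indeed, if there were no such word for some $k$, then by induction on $j$ at most $m^k(m^k-1)^{j-1}$ words $I$ of length $jk$ would satisfy $X\cap E_I\neq\emptyset$. By~\eqref{eqdim}, this would give
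\[
\overline{\dim}_{\rm M}X\leq\frac{\log(m^k-1)}{k\log(1/\rho)}<\dim_{\rm H}E.
\]

The intervals $\phi_{W_k}([0,1])$ meet the compact set $X$, and their lengths tend to $0$. Along a subsequence, to which we now restrict $k$, they converge to a point $x_0\in X$. Let $\lambda=f'(x_0)\neq0$ and $y_k=f(\phi_{W_k}(0))$, and set
\[
F_k(u)=\rho^{-|W_k|}\big(f(\phi_{W_k}(u))-y_k\big),\qquad Y_k=\rho^{-|W_k|}(E-y_k).
\]
Then $F_k(0)=0$, and $F_k'=f'\circ\phi_{W_k}\to\lambda$ uniformly on $[0,1]$. Hence
\[
\eta_k:=\max_{u\in[0,1]}|F_k(u)-\lambda u|\to0.
\]

Given $x\in E$, choose $J\in\Sigma^k$ with $x\in E_J$. By~\eqref{eqfull}, there is $u\in E_J$ with $\phi_{W_k}(u)\in X$. Then $F_k(u)$ lies in the magnification $Y_k$, and
\[
|\lambda x-F_k(u)|\leq|\lambda|\rho^k+\eta_k.
\]
Lemma~\ref{lemlimit} now gives $\lambda\in\Lambda$, so $\log|f'(x_0)|/\log\rho$ is rational by Lemma~\ref{lemrational}. As $x_0\in X$, this contradicts the assumption on $f$.
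\end{proof}

\begin{proof}[Proof of Corollary~\ref{corFW}]
If $g(x)=\lambda x+t$ is a self-embedding, then $\lambda E\subset E-t$. Thus $\lambda\in\Lambda$, and Lemma~\ref{lemrational} applies.
\end{proof}

\end{document}
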